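\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\title{Minimal multi-Hamiltonian extensions of separable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct Miura maps and multi-Hamiltonian representations, with any number $d$ of compatible Poisson tensors, for systems generated by general analytic separation relations. The relations may differ from each other and may be nonlinear in the Hamiltonians. We prove that the construction attains the least possible number $N(d)$ of Casimir functions, and we compute $N(d)$ for large $d$, up to a lower order error, in terms of a subvariety of a Grassmannian. In particular, every St\"ackel system is $d$-Hamiltonian with $d+o(d)$ Casimirs, while the known construction for a curve with $m$ blocks uses $m(d-1)$ of them.
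\end{abstract}

\section{Introduction}

The subject of this paper is the following question: which separable systems have a multi-Hamiltonian representation, and by how many dimensions must the phase space be extended to obtain one?

Following Sklyanin \cite{Sk} (see also \cite{FP}), a separable system with $n\geq2$ degrees of freedom is given by separation relations
\begin{equation}
\varphi_i(\lambda_i,\mu_i,a_1,\ldots,a_n)=0,\qquad i=1,\ldots,n, \label{sep}
\end{equation}
whose solution $a_j=h_j(\lambda,\mu)$ consists of $n$ Hamiltonians in involution. If the relations are affine in $a$, one speaks of a St\"ackel system. B\l aszak \cite{B09} lifted every St\"ackel system to a bi-Hamiltonian one. Marciniak and B\l aszak \cite{MB} obtained further Poisson tensors for systems of Benenti type by means of Miura maps. In \cite{BM} they extended this to systems given by $n$ copies of one curve
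\begin{equation}
\varphi_0(\lambda,\mu)+\sum_{k=1}^m\varphi_k(\lambda,\mu)\,\psi_k(\lambda)=0,\qquad
\psi_k(x)=\sum_{j=1}^{n_k}a^{(k)}_jx^{n_k-j},\qquad \sum_k n_k=n. \label{block}
\end{equation}
The main result of \cite{BM} is that for $\alpha\leq\min n_k$ such a system becomes $(\alpha+1)$-Hamiltonian after adding $m\alpha$ Casimir coordinates. The multi-Hamiltonian formulation of the general relations (\ref{sep}) is named there as a difficulty, and the minimality of $m\alpha$ is not discussed.

Linear families of Poisson tensors are also known in algebraic geometry. Vanhaecke \cite{V} studied the brackets $\{\lambda_i,\mu_i\}=f(\lambda_i,\mu_i)$ on symmetric products of the plane. Related families exist for Mumford systems \cite{Bu,PV} and for $r$-matrix systems \cite{HH}, and tri-Hamiltonian systems were connected with spectral curves in \cite{DM}. The idea of labelling Poisson tensors by functions on the plane comes from these works. To our knowledge, neither multi-Hamiltonian extensions of nonlinear relations nor the minimal number of Casimirs have been treated before.

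The article is organized as follows.

In Section \ref{s2} we associate with (\ref{sep}) three integers: a rank $r$, equal to $1$ for St\"ackel systems, and the dimension $t$ and degree $\delta$ of a subvariety of the Grassmannian $\mathrm{Gr}(r,n)$. We also define $d$-Hamiltonian extensions and the least number $N(d)$ of their Casimirs. As in \cite{BM}, all Poisson tensors are required to respect the separation variables.

In Section \ref{s3} we describe all such Poisson tensors on an arbitrary extension and show that they are automatically compatible (Theorem \ref{class}).

In Section \ref{s4} we construct multi-Hamiltonian extensions and Miura maps for the general relations (\ref{sep}) and for every $d$ (Theorems \ref{ext} and \ref{miura}). The two main theorems of \cite{BM} follow as a special case, without the restriction on $\alpha$.

Section \ref{s5} contains the main results. We prove that no extension has fewer Casimirs than the best one from Section \ref{s4} (Theorem \ref{exact}) and that (Theorem \ref{main})
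\[
N(d)=rd+(1+o(1))\,t\left(\frac{\delta}{t!}\right)^{1/t}d^{\,1-1/t}\qquad\text{if } t\geq2,
\]
while $N(d)-rd$ is eventually constant if $t\leq1$. For a single separation curve with $t=1$ the constant is $\delta-n$. We then characterize the Benenti structure as the extremal case. For St\"ackel matrices independent of momenta we show that the lower bound persists for a much wider class of Poisson tensors. The section ends with examples.

The key estimate, Lemma \ref{iso}, is proved in the Appendix. It is an analogue, for vector bundles, of Ruzsa's isoperimetric theorem in lattices \cite{R}. For $r=1$ its order of growth is that of the isoperimetric profiles of commutative algebras \cite{DA}. What we add is the sharp constant and the case $r>1$.

\section{Separation relations and their extensions}\label{s2}

In this section we fix the setting. All considerations are local. Functions are analytic germs over $\K=\mathbb R$ or $\mathbb C$, and spans and dimensions are taken over $\K$ unless stated otherwise. The product $FU$ of two linear spaces is the span of the products of their elements.

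\subsection{The type of a separable system}

Write $z_i=(\lambda_i,\mu_i)$. We work near a solution $(z_1^0,\ldots,z_n^0,a^0)$ of (\ref{sep}) at which
\begin{equation}
\det\left[\pd{\varphi_i}{a_j}\right]\neq0,\qquad \pd{\varphi_i}{\mu_i}\neq0,\quad i=1,\ldots,n. \label{nd}
\end{equation}
Relations differing by a nonvanishing factor are identified. For a fixed $z$, let $R_i(z)$ be the span of the covectors $d_a\varphi_i(z,a)$, where $a$ runs over the hypersurface $\varphi_i(z,a)=0$. Let $r_i$ be the maximal dimension of $R_i(z)$.

\begin{lemma}\label{form}
Near a generic base point the relations (\ref{sep}) can be written as
\begin{equation}
\varphi_i=G_i\bigl(z_i,S_i(z_i)a\bigr)=0, \label{GS}
\end{equation}
where $S_i$ is an $r_i\times n$ matrix whose rows form a basis of $R_i(z_i)$.
\end{lemma}

\begin{proof}
After renumbering the parameters we may take $\varphi_i=a_1-g(z,a')$ with $a'=(a_2,\ldots,a_n)$. Then $d_a\varphi_i$ does not depend on $a_1$, so it lies in $R_i(z)$ for all $a$. Choose $r_i$ values of $a'$ for which these covectors are independent at some $z$, and take them as the rows of $S_i(z)$. Outside a proper analytic subset they remain independent, and so they span $R_i(z)$. There $\varphi_i(z,\cdot)$ is constant along $\ker S_i(z)$, which gives (\ref{GS}).
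\end{proof}

From now on the base point is generic in this sense. The map $z\mapsto R_i(z)$ takes values in the Grassmannian $\mathrm{Gr}(r_i,n)$. Let $\Gamma_i$ be the Zariski closure of its image in the complex Grassmannian. It is irreducible, because analytic germs have no zero divisors. Let $t_i$ be its dimension and $\delta_i$ its degree in the Pl\"ucker embedding. For transcendental relations $t_i$ can exceed $2$.

\begin{definition}
The \emph{type} $(r,t,\delta)$ of the system (\ref{sep}) is the lexicographically smallest of the triples $(r_i,t_i,\delta_i)$. The system is \emph{uniform} if $r_i=r$ and $\Gamma_i=\Gamma$ do not depend on $i$.
\end{definition}

For a St\"ackel system $r_i=1$ and $S_i$ is the $i$-th row of the St\"ackel matrix. By the identity theorem, $n$ copies of one curve (\ref{GS}), with $S$ analytic on a connected domain, form a uniform system.

\subsection{Multi-Hamiltonian extensions}

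An \emph{extension} of (\ref{sep}) with $N$ Casimirs is any set of relations
\begin{equation}
\Phi_i(z_i,a,c)=0,\qquad c=(c_1,\ldots,c_N),\qquad \Phi_i(z_i,a,0)=\varphi_i(z_i,a). \label{Phi}
\end{equation}
The dependence on $c$ may be nonlinear. These relations define Hamiltonians $a_j=h_j(\lambda,\mu,c)$ on a $(2n+N)$-dimensional space $\mathcal M$, and vector fields
\[
X_j=\pi_0\,dh_j,\qquad \pi_0=\sum_{i=1}^n\pd{}{\lambda_i}\wedge\pd{}{\mu_i}.
\]
Our convention is $\pi\,dh=\{\cdot,h\}_\pi$. The $h_j$ are in involution with respect to $\pi_0$ \cite{Sk,FP}.

\begin{definition}\label{adm}
A Poisson tensor $\pi$ on $\mathcal M$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $\lambda_i,\mu_i$ commute with $\lambda_k,\mu_k$ for all $i\neq k$;
\item[(ii)] the fields $\pi\,dh_j$, $\pi\,dc_k$ have the same linear span over $\K$ as $X_1,\ldots,X_n$.
\end{itemize}
Its \emph{multiplier} is the $n$-tuple $f=(f_i)$, where $f_i=\{\lambda_i,\mu_i\}_\pi$. The extension is \emph{$d$-Hamiltonian} if it has $d$ admissible tensors with linearly independent multipliers. The least number of Casimirs of a $d$-Hamiltonian extension is denoted by $N(d)$.
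\end{definition}

The tensor $\pi_0$ is admissible, with multiplier $1=(1,\ldots,1)$, and so are all the tensors of \cite{B09,MB,BM}. Condition (ii) says that the $h_j$ and $c_k$ form multi-Hamiltonian chains, without prescribing their shape. Condition (i) ties the problem to the given separation. Something of this kind is necessary, as all integrable systems with $n$ degrees of freedom are equivalent near regular points. Independence of multipliers excludes trivial tensors such as $\pi_0+X_1\wedge\partial/\partial c_1$, with $c_1$ absent from (\ref{Phi}).

\section{Poisson tensors on the extended phase space}\label{s3}

In this section we find all admissible tensors of a given extension. Put $b=(a,c)$ and solve (\ref{Phi}) as $\mu_i=p_i(\lambda_i,b)$. By (\ref{nd}) the matrix $J_{ij}=\partial p_i/\partial a_j$ is invertible, so $(\lambda,b)$, with $a=h$, are coordinates on $\mathcal M$. We use them throughout the section. Since $X_j$ annihilates $b$ and $X_j\lambda_i=\partial h_j/\partial\mu_i$, we have
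\begin{equation}
X_j=\sum_{i=1}^n(J^{-1})_{ji}\pd{}{\lambda_i}. \label{X}
\end{equation}

\begin{lemma}\label{biv}
Let $\pi$ be a bivector such that $\pi\,db_A=\sum_jY_j^A(b)X_j$ for $A=1,\ldots,n+N$, and put $Y_j=\sum_AY_j^A\partial/\partial b_A$. Then $\pi$ satisfies (i) if and only if
\begin{equation}
\pi=\sum_{j=1}^nX_j\wedge Y_j,\qquad Y_jp_i=f_i\,\pd{p_i}{a_j},\quad i,j=1,\ldots,n, \label{Y}
\end{equation}
for some functions $f_i$. In this case $f_i=\{\lambda_i,\mu_i\}_\pi$, and $f_i$ depends only on $(\lambda_i,b)$.
\end{lemma}

\begin{proof}
The first equation in (\ref{Y}) is equivalent to $\{\lambda_i,\lambda_k\}=0$ for all $i,k$. If it holds, then $\{\lambda_k,\mu_i\}=\sum_j(Y_jp_i)(J^{-1})_{jk}$. This matrix equals $\mathrm{diag}(f_i)$ exactly when the second equation holds. In that case
\[
\{\mu_i,\mu_k\}=\pd{p_i}{\lambda_i}\{\lambda_i,\mu_k\}-\pd{p_k}{\lambda_k}\{\lambda_k,\mu_i\}=0,\qquad i\neq k.
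\]
The last statement follows from (\ref{Y}), since $d_ap_i\neq0$.
\end{proof}

\begin{theorem}\label{class}
Consider the bivectors (\ref{Y}) for which the $Y_j$ have constant coefficients and each $f_i$ is a function of $(\lambda_i,\mu_i,c)$ alone. All of them are constant in one and the same coordinate system, so they are Poisson and pairwise compatible. The admissible tensors are exactly those among them for which $Y_1,\ldots,Y_n$ are linearly independent.
\end{theorem}

\begin{proof}
Introduce the linearizing variables of Hamilton--Jacobi theory,
\[
\beta_j=\sum_{i=1}^n\int_{\lambda_i^0}^{\lambda_i}\pd{p_i}{a_j}(x,b)\,dx .
\]
By (\ref{X}), $X_l\beta_j=\delta_{lj}$, and $(\beta,b)$ are coordinates on $\mathcal M$. For a bivector (\ref{Y}) with constant $Y_j$ we get $\{b_A,b_B\}=0$, $\{\beta_j,b_A\}=Y_j^A$ and, as $Y_j$ commutes with $\partial/\partial a_k$,
\begin{equation}
\{\beta_j,\beta_k\}=Y_j\beta_k-Y_k\beta_j
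=\sum_{i=1}^n\int_{\lambda_i^0}^{\lambda_i}\left(\pd{f_i}{a_k}\pd{p_i}{a_j}-\pd{f_i}{a_j}\pd{p_i}{a_k}\right)dx . \label{bb}
\end{equation}
The $i$-th integrand vanishes for all $j,k$ if and only if $d_af_i\wedge d_ap_i=0$, that is, if and only if $f_i$ is a function of $(\lambda_i,p_i,c)$. This proves the first statement. If the $Y_j$ are independent, (ii) holds as well.

Conversely, let $\pi$ be admissible. By (ii) and Lemma \ref{biv} it has the form (\ref{Y}) with constant independent $Y_j$. Each $X_l$ is Hamiltonian for $\pi$, so it preserves $\pi$, and therefore $X_l\{\beta_j,\beta_k\}=0$. By (\ref{X}) the expression (\ref{bb}) does not depend on $\lambda$. Hence all the integrands vanish.
\end{proof}

\section{Miura maps}\label{s4}

In this section we construct multi-Hamiltonian extensions of the relations (\ref{GS}). Let $\mathcal O_i$ be the ring of germs of functions of $z_i$ at $z_i^0$, and put
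\[
\mathcal A=\mathcal O_1\times\cdots\times\mathcal O_n,\qquad
\mathcal E=\mathcal O_1^{r_1}\times\cdots\times\mathcal O_n^{r_n}.
\]
The ring $\mathcal A$ acts on $\mathcal E$ componentwise. Let $u_j\in\mathcal E$ be the element whose $i$-th component is the $j$-th column of $S_i$. By (\ref{nd}) the elements $u_1,\ldots,u_n$ are independent. We denote their span by $U$, and the span of the columns of $S_i$ by $U_i$.

Take any finite-dimensional space $F\subset\mathcal A$ containing $1$. Complete $u_1,\ldots,u_n$ by $v_1,\ldots,v_N$ to a basis of $FU$, and identify $b=(a,c)$ with an element of $FU$. We define the extension
\begin{equation}
G_i\bigl(z_i,b_{(i)}(z_i)\bigr)=0,\qquad b=\sum_{j=1}^na_ju_j+\sum_{k=1}^Nc_kv_k, \label{FU}
\end{equation}
where $b_{(i)}$ is the $i$-th component of $b$. Through $a=h$, every linear form $\ell$ on $FU$ becomes a function on $\mathcal M$. In particular $c_k$ is such a form.

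\begin{theorem}\label{ext}
The bivectors given in the coordinates $(\lambda,\mu,c)$ by
\begin{equation}
\Pi_f=\sum_{i=1}^nf_i(\lambda_i,\mu_i)\pd{}{\lambda_i}\wedge\pd{}{\mu_i}
+\sum_{j=1}^n\sum_{k=1}^Nc_k(fu_j)\,X_j\wedge\pd{}{c_k},\qquad f\in F, \label{Pif}
\end{equation}
are pairwise compatible Poisson tensors, and for every linear form $\ell$ on $FU$
\begin{equation}
\Pi_f\,d\ell=\sum_{j=1}^n\ell(fu_j)X_j. \label{chain}
\end{equation}
The extension (\ref{FU}) is $(\dim F)$-Hamiltonian and has $\dim FU-n$ Casimirs.
\end{theorem}

\begin{proof}
Let $Y_j$ be the constant vector field $fu_j$ on $FU$. The derivative of $b_{(i)}(z_i)$ along $Y_j$ is $f_i(z_i)$ times its derivative with respect to $a_j$. Implicit differentiation of (\ref{FU}) thus gives $Y_jp_i=f_i\,\partial p_i/\partial a_j$. By Theorem \ref{class} the bivectors $\sum_jX_j\wedge Y_j$ are Poisson and compatible. They satisfy (\ref{chain}) by construction. Lemma \ref{biv} and (\ref{chain}) with $\ell=c_k$ show that they have the form (\ref{Pif}).

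If $f$ is invertible in $\mathcal A$, the elements $fu_j$ are independent and $\Pi_f$ is admissible. Since $1\in F$, the space $F$ has a basis of invertible elements.
\end{proof}

Let now $f\in F$ be invertible. Complete the elements $fu_j$ by $\bar v_1,\ldots,\bar v_N$ to a second basis of $FU$, and define functions $\bar h_j,\bar c_k$ on $\mathcal M$ by
\[
\sum_jh_ju_j+\sum_kc_kv_k=\sum_j\bar h_j\,fu_j+\sum_k\bar c_k\bar v_k .
\]
Choose $g_i(\lambda_i,\mu_i)$ with $\partial g_i/\partial\mu_i=1/f_i$. The \emph{Miura map} associated with $f$ is
\begin{equation}
\bar\lambda_i=\lambda_i,\qquad\bar\mu_i=g_i(\lambda_i,\mu_i),\qquad\bar c_k=\bar c_k(\lambda,\mu,c). \label{M}
\end{equation}

\begin{theorem}\label{miura}
The map (\ref{M}) is locally invertible and takes $\Pi_f$ to the canonical tensor $\bar\pi=\sum_i\partial_{\bar\lambda_i}\wedge\partial_{\bar\mu_i}$. The relations (\ref{FU}), written in the variables $(\bar\lambda_i,\bar\mu_i)$ and in the second basis, generate the Hamiltonians $\bar h_j$, and $\bar\pi\,d\bar h_j=X_j$ for $j=1,\ldots,n$.
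\end{theorem}

\begin{proof}
In the coordinates $(\lambda,\bar h,\bar c)$ we have $Y_j=\partial/\partial\bar h_j$, so $\partial\bar\mu_i/\partial\bar h_j=f_i^{-1}Y_jp_i=J_{ij}$. Hence $(\bar\lambda,\bar\mu,\bar c)$ are coordinates, and the rewritten relations determine $\bar h$ as functions of them. By (\ref{chain}), $\Pi_fd\bar c_k=0$ and $\Pi_fd\bar h_j=X_j$. By (\ref{Pif}), $\{\bar\lambda_i,\bar\mu_i\}=1$ and different pairs commute.
\end{proof}

Write $\lambda=(\lambda_1,\ldots,\lambda_n)\in\mathcal A$. The choice $F=\mathrm{span}(1,\lambda,\ldots,\lambda^{d-1})$ gives the following.

\begin{corollary}
Every system (\ref{sep}) has a $d$-Hamiltonian extension for every $d$, and $N(d)\leq n(d-1)$.
\end{corollary}

The two proofs above apply to any representation (\ref{GS}), also when $S_i$ has more than $r_i$ rows. For the curve (\ref{block}) take $S_ia=(\psi_1(\lambda_i),\ldots,\psi_m(\lambda_i))^T$ and $F=\mathrm{span}(1,\lambda,\ldots,\lambda^\alpha)$. Then $N=m\alpha$, and $f=\lambda^s$ gives the tensors $\pi_s$ and the Miura maps $\bar\mu_i=\lambda_i^{-s}\mu_i$ of \cite{BM}, now for all $\alpha$. In the rest of the paper $S_i$ is as in Lemma \ref{form}.

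\section{The minimal number of Casimirs}\label{s5}

In this section we prove that the above construction is optimal and we compute $N(d)$.

We shall often use Gaussian elimination in the following form. Let $B$ be a finite-dimensional space of vectors whose components are indexed by a well-ordered set. Its \emph{leading part} $B_\sigma$ is the space of $\sigma$-components of those elements of $B$ whose earlier components vanish. Then $\dim B=\sum_\sigma\dim B_\sigma$. For example, if $F_i\subset\mathcal O_i$ are the leading parts of $F\subset\mathcal A$ and $d_i=\dim F_i$, then
\begin{equation}
\dim F=\sum_id_i,\qquad\dim FU\geq\sum_i\dim F_iU_i,\qquad \dim F_iU_i\geq r_id_i. \label{lead}
\end{equation}
The last inequality holds because $S_i$ has $r_i$ columns that are independent over $\mathcal O_i$.

\subsection{Optimality of the construction}

\begin{theorem}\label{exact}
For every system (\ref{sep}) and every $d\geq1$,
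\[
N(d)=\min\{\dim FU:\ 1\in F\subset\mathcal A,\ \dim F=d\}-n .
\]
\end{theorem}

\begin{proof}
The inequality $\leq$ is Theorem \ref{ext}. Conversely, take any $d$-Hamiltonian extension (\ref{Phi}). In the span of its multipliers choose a $d$-dimensional subspace $\mathcal F$ containing $1$. By Theorem \ref{class}, its elements are tuples of functions $f_i(z_i,c)$. Let $B$ be the span of the $n+N$ tuples $\partial p/\partial b_A$. By (\ref{Y}),
\begin{equation}
f\,\pd{p}{a_j}\in B,\qquad f\in\mathcal F,\quad j=1,\ldots,n. \label{inB}
\end{equation}

Let $\nabla G_i$ be the gradient of $G_i$ in its last $r_i$ arguments. For $v\in\mathcal E$ put
\[
\iota(v)_i=-\left.\frac{\nabla G_i\cdot v_{(i)}}{\partial\varphi_i/\partial\mu_i}\right|_{\mu_i=p_i(\lambda_i,a,0)} .
\]
For a fixed $z_i$ the covectors $d_a\varphi_i=\nabla G_i\,S_i$ span $R_i(z_i)$ along the hypersurface $\varphi_i=0$. So the values of $\nabla G_i$ there span $\K^{r_i}$, and $\iota$ is injective. Moreover, $\iota(gu_j)=g\,\partial p/\partial a_j|_{c=0}$ for $g\in\mathcal A$.

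Expand the elements of $\mathcal F$ in monomials $c^\sigma$ at fixed $z_i$, and those of $B$ at fixed $(\lambda_i,a)$. Order the monomials by degree and then lexicographically. This gives leading parts $\mathcal F_\sigma\subset\mathcal A$ and $B_\sigma$, with $1\in\mathcal F_0$. If $f=c^\sigma g+\text{later terms}$, then
\[
f\,\pd{p}{a_j}=c^\sigma\iota(gu_j)+\text{later terms}.
\]
By (\ref{inB}), $\iota(\mathcal F_\sigma U)\subset B_\sigma$, whence $n+N\geq\sum_\sigma\dim\mathcal F_\sigma U$.

Finally put $F=\sum_\sigma(\lambda-\lambda^0)^{k_\sigma}\mathcal F_\sigma$, with $k_0=0$. The nonzero elements of a finite-dimensional subspace of $\mathcal A$ have bounded order of vanishing, so the sum is direct if the $k_\sigma$ increase fast enough. Then $1\in F$, $\dim F=d$ and $\dim FU\leq n+N$.
\end{proof}

\subsection{Computation of $N(d)$}

For $t\geq1$ put $\kappa(t,\delta)=t\,(\delta/t!)^{1/t}$. Note that $\kappa(1,\delta)=\delta$.

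\begin{lemma}\label{iso}
Let $t_i\geq1$ and $\varepsilon>0$. For all sufficiently large $d$, every $d$-dimensional space $F\subset\mathcal O_i$ satisfies
\[
\dim FU_i\geq r_id+(1-\varepsilon)\,\kappa(t_i,\delta_i)\,d^{\,1-1/t_i}.
\]
\end{lemma}

The proof is given in the Appendix. We can now state the main theorem.

\begin{theorem}\label{main}
Let the system (\ref{sep}) have type $(r,t,\delta)$.
\begin{itemize}
\item[(a)] If $t\geq2$, then $N(d)=rd+(1+o(1))\,\kappa(t,\delta)\,d^{\,1-1/t}$ as $d\to\infty$.
\item[(b)] If $t\leq1$, then $N(d)-rd$ is constant for large $d$.
\item[(c)] Let the system be uniform. If $t=1$, then $N(d)=rd+\delta-n$ for large $d$. If $t=0$, then $r=n$ and $N(d)=n(d-1)$ for all $d$.
\end{itemize}
In particular, $N(d)=d+o(d)$ for every St\"ackel system.
\end{theorem}

\begin{proof}
We use Theorem \ref{exact} throughout.

\emph{Monotonicity.} Let $1\in F$ and $\dim F>n$. Some $f\in F$ has a nonconstant component $f_i$. Choose $z$ near $z_i^0$ such that $f_i(z)\neq f_k(z_k^0)$ for all $k$, and put $F'=\{g\in F:g_i(z)=0\}$. Evaluation of the $i$-th component at $z$ maps $FU$ onto $\K^{r_i}$ and annihilates $F'U$. Thus $\dim F'U\leq\dim FU-r$. The hyperplane $F'$ contains the invertible element $f-f_i(z)$, and after division by this element it contains $1$. Hence $N(d)-rd$ is nondecreasing for $d\geq n$.

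\emph{Upper bounds.} Choose $i$ with $(r_i,t_i,\delta_i)=(r,t,\delta)$ and write $\Gamma=\Gamma_i$. Suppose first that $t\geq1$. Let $P_l$ be the space of forms of degree $l$ in the Pl\"ucker coordinates, restricted to $\Gamma$. Its dimension is the Hilbert function
\begin{equation}
H(l)=\frac{\delta}{t!}\,l^t+O(l^{t-1}). \label{Hilb}
\end{equation}
Choose $\omega\in P_1$ that does not vanish at $R_i(z_i^0)$. The space
\[
F^{(l)}=\{(q/\omega^l)\circ R_i:\ q\in P_l\}\subset\mathcal O_i
\]
has dimension $H(l)$. The space $F^{(l)}U_i$ is the image of $P_l^n$ under the map that sends $\mathbf q=(q_1,\ldots,q_n)^T$ to $S_i\cdot(\mathbf q/\omega^l)\circ R_i$. The kernel consists of those $\mathbf q$ for which $R$ annihilates $\mathbf q(R)$ for all $R\in\Gamma$. Hence $F^{(l)}U_i$ embeds in $H^0(\Gamma,Q(l))$, where $Q$ is the dual of the tautological bundle. (In the real case we complexify first.)

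The bundle $Q$ has rank $r$ and $\det Q=\mathcal O(1)$. We apply the Riemann--Roch formula $\chi(\Gamma,E)=\int\mathrm{ch}(E)\cap\mathrm{Td}(\Gamma)$. It holds for singular $\Gamma$ too, with $\mathrm{Td}(\Gamma)=[\Gamma]+$ terms of lower dimension \cite[\S18.3]{F}. Together with Serre's vanishing theorem it gives, for large $l$,
\begin{equation}
\dim F^{(l)}U_i-rH(l)\leq\chi(Q(l))-r\chi(\mathcal O(l))=\frac{\delta}{(t-1)!}\,l^{t-1}+O(l^{t-2}). \label{RR}
\end{equation}
For $t=1$ the right-hand side is exactly $\delta$.

Place $F^{(l)}$ in the $i$-th factor of $\mathcal A$ and adjoin $1$. This increases $\dim F$ by $1$ and $\dim FU$ by at most $n$. Given $d$, take the least $l$ with $H(l)\geq d$, so that $l\sim(t!\,d/\delta)^{1/t}$. Monotonicity and (\ref{RR}) give the upper bound in (a). They also show that $N(d)-rd$ is bounded above if $t=1$.

If $t=0$, we can take $S_i$ constant. Then $\dim F'U_i=r\dim F'$ for all $F'\subset\mathcal O_i$, and $N(d)-rd$ is again bounded above. A bounded nondecreasing sequence of integers stabilizes, so (b) is proved.

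In the uniform case choose $\omega$ nonzero at all the points $R_k(z_k^0)$, and let $F$ consist of the tuples $((q/\omega^l)\circ R_k)_{k=1}^n$, $q\in P_l$. It contains $1$. The kernel described above is the same for all $k$, so $\dim FU=\dim F^{(l)}U_i$. For $t=1$ we obtain $N(d)\leq rd+\delta-n$ for all $d\geq n$.

\emph{Lower bounds.} Let $t\geq2$ and $0<\varepsilon<1$. There is a constant $C$ such that, for every $i$ and every $F_i\subset\mathcal O_i$ of dimension $d_i$,
\[
\dim F_iU_i\geq rd_i+(1-\varepsilon)\kappa(t,\delta)\,d_i^{\,1-1/t}-C .
\]
For $r_i>r$ this follows from (\ref{lead}). For $r_i=r$ it follows from Lemma \ref{iso} and the minimality of $(r,t,\delta)$. Summing over $i$ and using (\ref{lead}) and $\sum d_i^{1-1/t}\geq d^{1-1/t}$, we obtain (a).

Let the system be uniform with $t=1$. Some $d_i$ in (\ref{lead}) is at least $d/n$. For this $i$ and for large $d$, Lemma \ref{iso} with $\varepsilon<1/\delta$ shows that the integer $\dim F_iU_i-rd_i$ is at least $\delta$. Hence $\dim FU\geq rd+\delta$.

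Let the system be uniform with $t=0$. Then all $R_i(z)$ are one fixed space, which by (\ref{nd}) contains $n$ independent covectors. So $r=n$, and $\dim FU=nd$ by (\ref{lead}).
\end{proof}

The next theorem gives a bound valid for all $d$ and describes when it is attained. For $r=1$ its algebraic core is a linear analogue of Vosper's theorem, cf.\ \cite{BSZ}.

\begin{theorem}\label{ben}
For a uniform system $N(d)\geq r(d-1)$. If $r<n$, the following are equivalent:
\begin{itemize}
\item[(a)] equality holds for some $d\geq2$;
\item[(b)] equality holds for all $d$;
\item[(c)] after a linear change of the parameters $a$, the relations take the form
\[
G_i\bigl(z_i,\psi_1(x_i),\ldots,\psi_r(x_i)\bigr)=0,
\]
with polynomials $\psi_k$ as in (\ref{block}) and nonconstant functions $x_i(z_i)$.
\end{itemize}
In this case $\Gamma$ is a rational curve of degree $n-r$.
\end{theorem}

\begin{proof}
If $S_ia\equiv0$ for a constant vector $a$, then all $R\in\Gamma$ annihilate $a$, and $a=0$ by (\ref{nd}). Thus $\dim U_i=n$. Evaluation at a generic point shows, as above, that every nonzero $B\subset\mathcal O_i$ has a hyperplane $B'$ with $\dim B'U_i\leq\dim BU_i-r$. By induction,
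\begin{equation}
\dim BU_i\geq r\dim B+n-r, \label{CD}
\end{equation}
and if $\dim B\geq2$, equality for $B$ implies equality for $B'$. Now (\ref{lead}) gives $N(d)\geq r(d-1)$.

Assume (a). As $n>r$, an optimal $F$ has only one nonzero leading part $F_i$, and (\ref{CD}) is an equality for it. Passing to a two-dimensional subspace and dividing by one of its elements, we find a nonconstant meromorphic germ $f$ with $\dim(U_i+fU_i)=n+r$.

Consider the pencil of maps $U_i\to U_i+fU_i$ spanned by the multiplications by $1$ and $f$. All its nonzero complex members are injective, and their images span the target. Its Kronecker normal form \cite[Ch.~XII]{G} therefore consists of $r$ blocks of sizes $(n_k+1)\times n_k$, with $n_k\geq1$. This means that $U_i$ has a basis $f^jw_k$, $0\leq j<n_k$, $k=1,\ldots,r$. So $S_ia=\sum_k\psi_k(f)w_k$ after a linear change of $a$.

It follows that $\Gamma$ is the image of $\mathbb P^1$ under $x\mapsto\mathrm{span}(\psi_1(x),\ldots,\psi_r(x))$, where $\psi_k(x)$ is regarded as a linear form in $a$. This map has degree $\sum(n_k-1)=n-r$, and it is an embedding since some $n_k\geq2$. M\"obius transformations of $x$ are induced by linear changes of $a$, so we may assume that $x$ is finite at all the points $R_k(z_k^0)$. The functions $x_k=x\circ R_k$ give (c).

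If (c) holds, put $x=(x_i)\in\mathcal A$. Then $F=\mathrm{span}(1,x,\ldots,x^{d-1})$ has $\dim FU=n+r(d-1)$, which gives (b). Clearly (b) implies (a).
\end{proof}

Thus a St\"ackel curve is $d$-Hamiltonian with $d-1$ Casimirs exactly when it is of Benenti type in some variable $x$. The count $m(d-1)$ of \cite{BM} is optimal for $m=1$. For $m\geq2$ its continuation to large $d$ is asymptotically $m$ times too large.

Condition (ii) refers to the linear span of the given Hamiltonians. For classical St\"ackel matrices the lower bound does not depend on this condition.

\begin{theorem}\label{wide}
Let $\varphi_i=\varphi_{i0}(z_i)+\sum_jS_{ij}(\lambda_i)a_j$. Suppose that an extension (\ref{Phi}) carries $d$ Poisson tensors that satisfy (i), such that for each of them the functions $h,c$ are in involution and all the $X_j$ are Hamiltonian. If their multipliers are linearly independent over the ring of functions of $(h,c)$, then $N\geq N(d)$.
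\end{theorem}

\begin{proof}
For such a tensor the field $\pi\,db_A$ annihilates $b$ and commutes with all $X_j$. So it is a combination of the $X_j$ with coefficients depending only on $b$, and Lemma \ref{biv} applies. Exchanging one of the tensors for $\pi_0$, we may assume that one multiplier is $1$. By (\ref{Y}), for each fixed $b$ the products of the multipliers with the tuples $\partial p/\partial a_j$ span a space of dimension at most $n+N$.

The matrix of Taylor coefficients of the multipliers in the variables $\lambda_i-\lambda_i^0$ has a $d\times d$ minor that is a nonzero function of $b$. Restrict to a line $b=(a^0,0)+sb'$ on which this minor is not identically zero. If a nontrivial constant combination of the $d$ tuples vanishes at $s=0$, divide it by $s$ and let it replace one of the tuples, other than $1$, that occur in it. This lowers the order of the minor at $s=0$ and does not change the span for $s\neq0$.

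After finitely many steps the tuples span, at $s=0$, a $d$-dimensional space $F\subset\mathcal A$ containing $1$. By semicontinuity of rank, the bound $n+N$ remains valid at $s=0$. There $\partial p_i/\partial a_j$ equals $S_{ij}(\lambda_i)$ times a nonvanishing factor independent of $j$. Hence $\dim FU\leq n+N$, and Theorem \ref{ext} gives $N(d)\leq N$.
\end{proof}

\subsection{Examples}

\begin{example}
Consider the hyperelliptic curves
\[
\sum_{k=1}^na_k\lambda^{\gamma_k}=\tfrac12\,g(\lambda)\mu^2+\sigma(\lambda),\qquad\gamma_1>\cdots>\gamma_n=0,
\]
with integer exponents. Here $r=t=1$ and $\delta=\gamma_1/\gcd(\gamma_1,\ldots,\gamma_n)$. Thus, whatever the number of blocks,
\[
N(d)=d+\frac{\gamma_1}{\gcd(\gamma_1,\ldots,\gamma_n)}-n\qquad\text{for large }d.
\]
For $\gamma=(4,3,1,0)$ the construction of \cite{BM} gives at most three tensors, and uses four Casimirs for three. Theorem \ref{ext} with $F=\mathrm{span}(1,\ldots,\lambda^{d-1})$ gives $d$ tensors with $d$ Casimirs for every $d\geq2$. This is optimal by Theorem \ref{ben}, since $\delta=4\neq n-1$. For $d=3$ the extended curve is
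\[
c_2\lambda^6+c_1\lambda^5+h_1\lambda^4+h_2\lambda^3+c_3\lambda^2+h_3\lambda+h_4=\tfrac12\,g(\lambda)\mu^2+\sigma(\lambda),
\]
the additional tensors are
\begin{align*}
\Pi_\lambda&=\textstyle\sum_i\lambda_i\,\partial_{\lambda_i}\wedge\partial_{\mu_i}+X_1\wedge\partial_{c_1}+X_3\wedge\partial_{c_3},\\
\Pi_{\lambda^2}&=\textstyle\sum_i\lambda_i^2\,\partial_{\lambda_i}\wedge\partial_{\mu_i}+X_1\wedge\partial_{c_2}+X_2\wedge\partial_{c_1}+X_4\wedge\partial_{c_3},
\end{align*}
and (\ref{chain}) gives
\begin{align*}
X_1&=\pi_0dh_1=\Pi_\lambda dc_1=\Pi_{\lambda^2}dc_2, & X_2&=\pi_0dh_2=\Pi_\lambda dh_1=\Pi_{\lambda^2}dc_1,\\
X_3&=\pi_0dh_3=\Pi_\lambda dc_3=\Pi_{\lambda^2}dh_2, & X_4&=\pi_0dh_4=\Pi_\lambda dh_3=\Pi_{\lambda^2}dc_3 .
\end{align*}
\end{example}

\begin{example}
The curve $\mu^3=a_1\mu+a_2\lambda+a_3$ from \cite{B09} has a block of length one, so \cite{BM} yields only two tensors. Here $\Gamma=\mathbb P^2$ and the type is $(1,2,1)$, so
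\[
N(d)=d+(1+o(1))\sqrt{2d}.
\]
The polynomials of degree at most $l$ in $(\lambda,\mu)$ give $d=\binom{l+2}{2}$ tensors with $d+l-1$ Casimirs. The powers $1,\lambda,\ldots,\lambda^{d-1}$ would require $2(d-1)$.
\end{example}

\begin{example}
The curve $\mu=(a_1\lambda^3+a_2\lambda+a_3)^3+a_4$ is nonlinear in the Hamiltonians. The space $R(z)$ is spanned by $(\lambda^3,\lambda,1,0)$ and $(0,0,0,1)$, so the type is $(2,1,3)$. For $d\geq2$ the space $F=\mathrm{span}(1,\ldots,\lambda^{d-1})$ has $\dim FU=2d+3$. Since $\delta\neq n-r$, Theorem \ref{ben} shows that $N(d)=2d-1$ for all $d\geq2$.
\end{example}

\section*{Appendix}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

This appendix contains the proof of Lemma \ref{iso}. As in \cite{R}, we combine the Brunn--Minkowski inequality with an inequality of Pl\"unnecke type. Step 1 passes from functions to lattice points by a valuation, as in \cite{KK}, and adds a discrete cube, as in \cite{GT}. Step 2 is the argument of Petridis \cite{P}, whose linear version is in \cite{L}, applied to tensor powers. Steps 3 and 4 reduce rank $r$ to rank one.

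We omit the index $i$ and write $\kappa=\kappa(t,\delta)$. Let $L$ be the field of fractions of $\mathcal O$, so that $U\subset L^r$. Multiplying $S$ from the left by an invertible matrix does not change $\dim FU$. We may therefore assume that the standard vectors $e_1,\ldots,e_r$ are among the columns of $S$. Let $D\subset L$ be the span of the $r\times r$ minors of $S$. Then $1\in D$, the field $K$ generated by $D$ is the function field of $\Gamma$ over $\K$, and the $l$-fold product $D^l$ has the dimension $H(l)$ given by (\ref{Hilb}).

\medskip\noindent\emph{Step 1.} We show that for every $F\subset L$ of dimension $d\geq1$ and every $l\geq0$
\begin{equation}
\dim FD^{l+t}\geq d+t\,H(l)^{1/t}d^{\,1-1/t}. \label{A1}
\end{equation}
Suppose first that $F\subset K$. The image of $R$ is Zariski dense in $\Gamma$, so it contains a smooth point of $\Gamma$. Choose $x_1,\ldots,x_t\in D$ that vanish at this point and are local coordinates on $\Gamma$. The lexicographically least exponent of a power series in $x$ extends to a valuation $\nu:K\setminus\{0\}\to\mathbb Z^t$. On a finite-dimensional space $B\subset K$ it takes exactly $\dim B$ values, as one sees by clearing denominators and using Gaussian elimination.

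Let $A_1$ and $A_2$ be the sets of its values on $F$ and on $D^l$. Since $1,x_1,\ldots,x_t\in D$, its values on $FD^{l+t}$ include $A_1+A_2+\{0,1\}^t$. The cardinality of this set is the volume of $(A_1+[0,1]^t)+(A_2+[0,1]^t)$. By the Brunn--Minkowski inequality this volume is at least $(d^{1/t}+H(l)^{1/t})^t$, and (\ref{A1}) follows.

For a general $F$, choose a basis of its span over $K$, and let $F_\sigma\subset K$ be the leading parts of $F$ in this basis. Then $\dim FD^{l+t}\geq\sum_\sigma\dim F_\sigma D^{l+t}$. It remains to apply (\ref{A1}) to the nonzero $F_\sigma$ and to use the subadditivity of $d^{1-1/t}$.

By (\ref{Hilb}), $tH(l)^{1/t}=\kappa l+O(1)$. Also $FD^l\supset F$. Hence there is a constant $l_0$ such that, for all nonzero finite-dimensional $F\subset L$ and all $l\geq0$,
\begin{equation}
\frac{\dim FD^l}{\dim F}\geq1+\kappa\,\max(l-l_0,0)\,(\dim F)^{-1/t}. \label{A2}
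\end{equation}

\medskip\noindent\emph{Step 2.} Fix $F$ of dimension $d$. Choose a nonzero subspace $F'\subset F$ for which $\rho=\dim F'U/\dim F'$ is minimal. Then $\dim FU\geq\rho d$. Let $T_q\subset(L^r)^{\otimes q}$ be the $\K$-span of the tensor products, taken over $L$, of $q$ elements of $U$. We claim that
\begin{equation}
\dim F'T_q\leq\rho^q\dim F'. \label{A3}
\end{equation}
It suffices to prove $\dim F'(C\otimes U)\leq\rho\dim F'C$ for every finite-dimensional $\K$-subspace $C$ of a vector space over $L$. Here $C\otimes U$ is again the $\K$-span of tensor products over $L$.

We use induction on $\dim C$. Write $C=C'\oplus\K y$ and put $F''=\{f\in F':fy\in F'C'\}$. Then
\[
\dim F'C=\dim F'C'+\dim F'-\dim F''.
\]
The space $y\otimes F''U$ lies both in $F'(C'\otimes U)$ and in $y\otimes F'U$. Moreover $\dim F''U\geq\rho\dim F''$, by the minimality of $\rho$. Therefore
\[
\dim F'(C\otimes U)\leq\dim F'(C'\otimes U)+\dim F'U-\dim F''U\leq\rho\dim F'C,
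\]
which proves (\ref{A3}).

\medskip\noindent\emph{Step 3.} For a word $w\in\{1,\ldots,r\}^q$ let $l(w)$ be the largest number of disjoint subsequences of $w$ equal to $(1,2,\ldots,r)$, and fix such a family of subsequences. Let $\theta_w$ be obtained from $e_w=e_{w_1}\otimes\cdots\otimes e_{w_q}$ by taking the alternating sum over the permutations within each of these $l(w)$ groups of positions.

A nontrivial permutation of this kind makes the word lexicographically larger. So $\theta_w=e_w+\text{later words}$, and the $\theta_w$ form a basis of $(L^r)^{\otimes q}$ over $L$.

If the vectors $e_1,\ldots,e_r$ in one group are replaced by any $r$ columns of $S$, the tensor stays in $T_q$ and is multiplied by the corresponding minor. This can be done in all groups independently, so $D^{l(w)}\theta_w\subset T_q$. Consequently
\[
\dim F'T_q\geq\sum_w\dim F'D^{l(w)}.
\]
Let $\bar l_q$ be the mean of $l(w)$ over all $r^q$ words. Using (\ref{A2}) for $F'$, the inequality $\dim F'\leq d$, and (\ref{A3}), we obtain
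\begin{equation}
(\rho/r)^q\geq1+\kappa\,(\bar l_q-l_0)\,d^{-1/t}. \label{A4}
\end{equation}

\medskip\noindent\emph{Step 4.} Take $q=s^2$ with $s\geq r$, and cut a random word into $s$ consecutive pieces of length $s$. Let $n_{j,k}$ be the number of letters $k$ in the $j$-th piece. It has mean $s/r$ and variance at most $s$.

For each $j\leq s-r+1$ we can form $\min_kn_{j+k-1,k}$ subsequences $(1,\ldots,r)$, taking the letter $k$ from the piece $j+k-1$. For different $j$ these subsequences are disjoint. Hence
\[
\bar l_q\geq(s-r+1)\left(\frac sr-r\sqrt s\right),
\]
and we can fix $q$, independently of $F$, such that $r(\bar l_q-l_0)/q\geq1-\varepsilon/2$. We may assume $\varepsilon<1$. Taking the $q$-th root in (\ref{A4}), we get
\[
\dim FU\geq\rho d\geq rd+(1-\varepsilon/2)\,\kappa\,d^{\,1-1/t}-O(d^{\,1-2/t}),
\]
where the implied constant does not depend on $F$. This proves Lemma \ref{iso}. \qed

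\end{document}
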